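# A short proof of the dual Ramsey theorem for varieties of algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite ordered algebras in any variety have the dual Ramsey property with respect to rigid epimorphisms. We prove this in a few lines with an explicit witness: the algebra of $N$-ary term operations of the larger algebra, ordered in any way that puts the projections first. No partite construction, category theory or compactness is needed. We also give short proofs of Mašulović's companion theorems on big Ramsey degrees. These remove his countability hypothesis and lower his bound $n\cdot n!$ to the optimal $n!$.

## 1. Introduction

### Definitions and the theorem

We write $n=\{0,\dots,n-1\}$, and $fg$ denotes the composition $f\circ g$. For a surjection $f:X\to Y$ of well-ordered sets, put $f^*(y)=\min f^{-1}(y)$. The surjection is *rigid* if $f^*$ is increasing, that is, if its values first appear in increasing order. Let $R(X,Y)$ be the set of rigid surjections from $X$ to $Y$.

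If $g$ is a rigid surjection and $f$ is a surjection, then $(fg)^*=g^*f^*$. Consequently,

$$\text{if $g$ is a rigid surjection, then $f$ is a rigid surjection if and only if $fg$ is.}\tag{1}$$

Algebras are nonempty and have finitary operations. The language may have any cardinality. An *ordered algebra* is an algebra with a well-ordering, which need not be related to the operations. Let $E(B,A)$ be the set of *epimorphisms* (surjective homomorphisms) from $B$ to $A$. For ordered algebras, $RE(B,A)=R(B,A)\cap E(B,A)$ is the set of *rigid epimorphisms*.

**Theorem 1.** *Let $\mathbf V$ be a variety, let $A,B$ be finite ordered algebras in $\mathbf V$, and let $k\ge1$. There is a finite ordered algebra $C$ in $\mathbf V$ such that for every coloring $\chi:RE(C,A)\to k$ there is $w\in RE(C,B)$ with $\chi$ constant on $\{fw:f\in RE(B,A)\}$.*

This is the main theorem of Mašulović [7, Theorem 4.13]. For the empty language it is the following classical result.

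**Graham–Rothschild theorem** [4]. *For nonempty finite linear orders $A,B$ and $k\ge1$, there is $N$ such that for every coloring $\chi:A^N\to k$ there is $u\in R(N,B)$ with $\chi$ constant on $\{fu:f\in R(B,A)\}$.*

This is the only result that our proof of Theorem 1 uses, and [7] also takes it as given. For completeness, the appendix derives it from the Hales–Jewett theorem and Ramsey's theorem.

### Previous proofs

I know of two earlier approaches to Theorem 1.

Solecki [11] proved a dual Ramsey theorem for structures with operations and dual relations by a partite construction. Junge [6] later recast the underlying partite lemma in terms of cocones and colimits. Mašulović credits [11] with a proof of Theorem 1, while [3] describes [7] as reproducing and slightly generalizing Solecki's result for algebras. My description of [11] relies on these accounts.

Mašulović [7] deduces Theorem 1 from the Graham–Rothschild theorem in five steps:

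1. He constructs a functorial well-ordering of the term algebras.
2. He transfers the Ramsey statement to weak Eilenberg–Moore algebras by a pre-adjunction.
3. He passes to the free algebra of $\mathbf V$ on $\omega$ generators by a reflection.
4. He shows that this algebra is projectively universal and projectively weakly locally finite.
5. He obtains a finite $C$ from a compactness lemma.

He also proves that an unordered $n$-element algebra has finite dual small Ramsey degree; his argument gives the bound $n!$. For countable languages, he bounds its Borel big dual Ramsey degree in the free algebra by $n$ in the ordered case and by $n\cdot n!$ in the unordered case [7, Corollary 4.14, Theorem 4.16, Corollary 4.17].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces the five steps by one finite construction, and exhibits $C$ as a subalgebra of a finite power of $B$.

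We keep from [7] the idea of placing free generators first and applying the Graham–Rothschild theorem to them. Two observations make the remaining machinery unnecessary.

- The algebra $C$ need only be free with respect to maps into $B$. Birkhoff's algebra of term operations [1] has this property and is already finite.
- The only maps whose rigidity must be checked are already surjective on the generators. So the order of the other elements of $C$ is irrelevant.

The argument has the general form of the cocone transfer principles in [3, 6], but does not use them.

Section 3 is independent of Section 2 and treats big degrees for languages of any cardinality. It determines the ordered degree exactly and improves the unordered bound to $n!$.

## 2. Proof of the main theorem

**Proof of Theorem 1.** If $|B|=1$, take $C=B$. Otherwise, let $N$ be given by the Graham–Rothschild theorem for the linear orders $A,B$ and $k$ colors.

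The functions $B^N\to B$ form an algebra under pointwise operations. Let $C$ be the subalgebra generated by the projections
$$x_i(u)=u(i)\qquad(i<N,\ u\in B^N).$$
As a subalgebra of a finite power of $B$, it is finite and belongs to $\mathbf V$. The $x_i$ are distinct because $|B|\ge2$. Order $C$ with $x_0<\dots<x_{N-1}$ first and the other elements after them in any order. Identify $x_i$ with $i$, so that $N$ is both an initial segment and a generating set of $C$.

Let $\chi:RE(C,A)\to k$. A homomorphism on $C$ is determined by its restriction to $N$. So there is a coloring $\chi':A^N\to k$ with
$$\chi'(h|_N)=\chi(h)\qquad\text{for all }h\in RE(C,A).$$
Choose $u\in R(N,B)$ such that $\chi'(fu)$ is the same for all $f\in R(B,A)$.

Evaluation at $u$, given by $w(c)=c(u)$, is a homomorphism $C\to B$ with $w|_N=u$. Every element of $B$ already appears as a value on the initial segment $N$, so $w^*=u^*$ and $w\in RE(C,B)$. For every $f\in RE(B,A)$ we have $fw\in RE(C,A)$ by (1), and
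$$\chi(fw)=\chi'(fu),$$
which does not depend on $f$. ∎

The same construction gives the unordered statement.

**Corollary 2.** *Let $A,B$ be finite algebras in a variety $\mathbf V$, let $n=|A|$, and let $k\ge1$. There is a finite $C\in\mathbf V$ such that for every $\chi:E(C,A)\to k$ there is $w\in E(C,B)$ for which $\chi$ takes at most $n!$ values on $\{fw:f\in E(B,A)\}$.*

**Proof.** Again we may assume $|B|\ge2$. Order $A$ and $B$ arbitrarily, and construct $C$ as above with $N$ chosen for $k^{n!}$ colors. Take $\chi':A^N\to k$ with $\chi'(h|_N)=\chi(h)$ for all $h\in E(C,A)$. Apply the Graham–Rothschild theorem to the coloring
$$v\mapsto\big(\chi'(\sigma v)\big)_{\sigma\in\operatorname{Sym}(A)}$$
to obtain $u$, and let $w$ be evaluation at $u$. Every surjection $f:B\to A$ has the form $\sigma g$ with $\sigma\in\operatorname{Sym}(A)$ and $g\in R(B,A)$. For $f\in E(B,A)$, the color $\chi(fw)=\chi'(\sigma gu)$ therefore depends only on $\sigma$. ∎

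## 3. Big Ramsey degrees

Sets of maps into a finite set carry the topology of pointwise convergence. A *Borel coloring* has finitely many color classes, each of them Borel. As in [7], we use the following theorem.

**Carlson–Simpson theorem** [2, Theorem 1.2]. *For $1\le j<\omega$ and every Borel coloring $\gamma$ of $R(\omega,j)$, there is $u\in R(\omega,\omega)$ such that $\gamma(ru)$ is the same for all $r\in R(\omega,j)$.*

One $u$ can serve finitely many colorings, even with different values of $j$. Indeed, suppose $u$ serves some of them and $\gamma$ is the next. Apply the theorem to $r\mapsto\gamma(ru)$ to get $u'$. Then $u'u$ serves $\gamma$ and all the earlier colorings. This iteration also appears in [7] and [8, Proposition 3.1].

### The free algebra and its order

Let $\mathbf V$ be a nontrivial variety. For $1\le J\le\omega$, let $T_J$ be the set of terms in the variables $x_i$ $(i<J)$. Let $F_J$ be the free algebra of $\mathbf V$ on these variables, and let $\nu_J:T_J\to F_J$ be the quotient map. Put $F=F_\omega$ and $X=\{x_i:i<\omega\}\subseteq F$.

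For $A\in\mathbf V$ and $v:J\to A$, let $\overline v:F_J\to A$ be the homomorphism with $x_i\mapsto v(i)$. For $r:\omega\to J$, let $\widehat r:F\to F_J$ be the homomorphism with $x_i\mapsto x_{r(i)}$. Then
$$\overline v\,\widehat r=\overline{vr}.$$
For finite $A$, the map $v\mapsto\overline v$ from $A^\omega$ to $A^F$ is continuous, since each term contains finitely many variables. Borel colorings therefore pull back along it to Borel colorings.

The *shape* of a term is obtained by replacing each of its variables by $x_0$. Fix any well-ordering of the shapes in which $x_0$ is least. Order $T_J$ first by shape, and then lexicographically by the list of variable indices. Order $F_J$ by least representing terms, so that $\nu_J$ is rigid. Since $\mathbf V$ is nontrivial, the generators are distinct and form an initial segment $x_0<x_1<\cdots$. The order used in [7, Construction 4.6] is of this kind.

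The *ordered big degree* of a finite ordered $A\in\mathbf V$ is the least $t$ with the following property: for every Borel coloring of $RE(F,A)$ there is $w\in RE(F,F)$ such that at most $t$ colors occur on $\{hw:h\in RE(F,A)\}$. The *unordered big degree* is defined with $E$ in place of $RE$.

**Theorem 3.** *Let $\mathbf V$ be a nontrivial variety in any language, and let $A=\{a_0<\dots<a_{n-1}\}$ be a finite ordered algebra in $\mathbf V$. Define $\iota_j:j\to A$ by $\iota_j(i)=a_i$, and put*
$$D=\{\,j\in\{1,\dots,n\}:\overline{\iota_j}\in RE(F_j,A)\,\}.$$

*(a) The ordered big degree of $A$ equals $|D|$. In particular, it is at most $n$.*

*(b) The unordered big degree of $A$ is at most $n!$.*

**Proof of (a).** We first check that $\widehat r$ is a rigid surjection whenever $r\in R(\omega,J)$. Let $\rho:T_\omega\to T_J$ be the substitution $x_i\mapsto x_{r(i)}$. The least $\rho$-preimage of a term is obtained by the substitution $x_i\mapsto x_{r^*(i)}$. This preserves shapes and the lexicographic order, so $\rho$ is rigid. Since $\widehat r\,\nu_\omega=\nu_J\rho$, two applications of (1) show that $\widehat r$ is a rigid surjection.

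The restriction of a rigid surjection to an initial segment is a rigid surjection onto an initial segment. Restricting to $X$, we see that each $h\in RE(F,A)$ has the form
$$h=\overline{\iota_jr}=\overline{\iota_j}\,\widehat r,\qquad j=|h(X)|,\quad r\in R(\omega,j).$$
By (1), a map of this form belongs to $RE(F,A)$ exactly when $j\in D$.

Given a Borel coloring $\chi$ of $RE(F,A)$, choose one $u$ that serves all the colorings $\gamma_j(r)=\chi(\overline{\iota_jr})$ with $j\in D$. Put $w=\widehat u\in RE(F,F)$. For $h$ as above, $\chi(hw)=\gamma_j(ru)$ depends only on $j$. So the degree is at most $|D|$.

For the lower bound, color $h$ by $|h(X)|$. This coloring has $|D|$ colors, and it is Borel because each condition $|h(X)|\ge j$ is open. Let $w\in RE(F,F)$. The set $w(X)$ is an initial segment of $F$, and $w^*$ embeds it in $X$. It thus has order type at most $\omega$, so $w(X)\subseteq X$. It also generates $F$, whereas no proper subset of $X$ does, since $\mathbf V$ is nontrivial. Hence $w(X)=X$. So $hw$ always has the same color as $h$, and all $|D|$ colors occur. ∎

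**Proof of (b).** For each $m\ge1$, the algebra $A$ has only finitely many $m$-ary term operations. Choose a term in $T_m$ for each of them. Let $Y\subseteq F$ consist of $X$ and the elements represented by all the chosen terms.

The set $Y$ is countable, so there is a homomorphism $e:F\to F$ with $e(X)=Y$. It is surjective because $X\subseteq Y$. Every homomorphism $h:F\to A$ satisfies $h(Y)=h(F)$, because terms that induce the same operation on $A$ have the same image under $h$.

For $h\in E(F,A)$ we therefore have $he(X)=A$. Hence $he=\overline{\sigma r}$ for some bijection $\sigma:n\to A$ and some $r\in R(\omega,n)$.

Given a Borel coloring $\chi$ of $E(F,A)$, choose one $u$ that serves the $n!$ colorings $\gamma_\sigma(r)=\chi(\overline{\sigma r})$. Put $w=e\,\widehat u\in E(F,F)$. Then $\chi(hw)=\gamma_\sigma(ru)$ depends only on $\sigma$. ∎

### Sharpness

The bound $n!$ in Corollary 2 and Theorem 3(b) is attained in the variety of sets. Color a surjection onto $A$ by the order in which its values first appear. Composing any one surjection with all permutations of $A$ produces all $n!$ colors.

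The bound $n$ in Theorem 3(a) is also attained. Take the variety of all algebras with one unary operation $s$, and order shapes by length. Let $A=\{0<\dots<n-1\}$ with $s(i)=i+1 \bmod n$. The successive values of $\overline{\iota_j}$ are
$$0,\dots,j-1;\quad 1,\dots,j;\quad 2,\dots,j+1;\quad\dots\pmod n.$$
New values appear in increasing order for every $j$, so $D=\{1,\dots,n\}$.

## Appendix. The Graham–Rothschild theorem

This appendix is for readers who do not wish to take the Graham–Rothschild theorem as given. The method of making a coloring insensitive to changes of letters goes back to Shelah [10], and I claim no novelty for it. We use two standard results.

**Ramsey's theorem** [9]. *For all $a,b,k$, every $k$-coloring of the $a$-element subsets of a sufficiently large finite set is constant on the $a$-element subsets of some $b$-element set.*

**Hales–Jewett theorem** [5]. *For all $p,k\ge1$ there is $q$ with the following property. For every $k$-coloring of the maps $q\to p$, there is a map $\ell:q\to p+1$ taking the value $p$ such that the maps $\ell_s$ $(s<p)$, obtained by replacing the value $p$ by $s$, all have the same color.*

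We regard maps on finite ordinals as words and write $(x,y)$ for concatenation. Call a coloring of $A^m$ *insensitive* if changing one entry $f(i)$ of a word $f$ preserves its color whenever both the old and the new letter occur among $f(0),\dots,f(i-1)$.

**Lemma.** *For every nonempty finite set $A$ and all $m,k\ge1$, there is $N$ such that for every $\chi:A^N\to k$ there is $u\in R(N,m)$ for which $f\mapsto\chi(fu)$ is insensitive on $A^m$.*

**Proof.** We use induction on $m$. For $m=1$, take $N=1$. Suppose that $p$ works for $m$ and $k^{|A|}$ colors. Take $q$ from the Hales–Jewett theorem for $p$ letters and $k^{|A|^p}$ colors. We show that $N=p+q$ works for $m+1$ and $k$ colors.

Given $\chi$, color each map $y:q\to p$ by the function $x\mapsto\chi(x,x\circ y)$ on $A^p$. Take $\ell$ as in the Hales–Jewett theorem and set
$$\psi(x,a)=\chi\big(x,(x,a)\circ\ell\big)\qquad(x\in A^p,\ a\in A).$$
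Since $(x,x(s))\circ\ell=x\circ\ell_s$, the value $\psi(x,a)$ is the same for all letters $a$ occurring in $x$.

Apply the induction hypothesis to $x\mapsto(\psi(x,a))_{a\in A}$ to obtain $v\in R(p,m)$. Let $u=(v,(v,m)\circ\ell)$. This word begins with $v$ and later takes the value $m$, so $u\in R(N,m+1)$. For $f\in A^m$ and $a\in A$,
$$\chi\big((f,a)\circ u\big)=\psi(fv,a).$$
This coloring is insensitive at the first $m$ positions by the choice of $v$. It is insensitive at the last position because $f$ and $fv$ contain the same letters. ∎

**Proof of the Graham–Rothschild theorem.** Identify $A$ and $B$ with integers $a$ and $b$. If $a=1$ or $a>b$, take $N=b$. Otherwise, choose $m$ so that every $k$-coloring of the $(a-1)$-element subsets of $\{1,\dots,m-1\}$ has a homogeneous set of size $b-1$. Take $N$ from the lemma, and for a given $\chi$ take the corresponding $u\in R(N,m)$.

Let $f\in R(m,a)$, so that $f(0)=0$. By insensitivity, we may replace each entry of $f$ that is not a first occurrence by $0$, one at a time, without changing $\chi(fu)$. Hence $\chi(fu)$ depends only on the set $\{f^*(1),\dots,f^*(a-1)\}$. This defines a coloring of the $(a-1)$-element subsets of $\{1,\dots,m-1\}$.

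Let $H=\{h_1<\dots<h_{b-1}\}$ be homogeneous. Define $v\in R(m,b)$ by $v(h_j)=j$, and $v(i)=0$ for $i\notin H$. For each $g\in R(b,a)$, the nonzero values of $gv$ first occur in $H$. So $\chi(gvu)$ does not depend on $g$, and $vu\in R(N,b)$ is the required map. ∎
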